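\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\title{Zero-Cycles Modulo $p$ over Strictly Local Fields}
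\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the finiteness theorem of Saito and Sato for $0$-cycles has no $p$-primary analogue over finite extensions of $\Q_p^{\nr}$: the cycle class map modulo $p$ can have infinite kernel. For every prime $p$ and every $n\ge 2$, we write down smooth hypersurfaces of dimension $n$ over $\Q$ whose Chow group of $0$-cycles of degree $0$, over any unramified extension of $\Q_p$, surjects onto the additive group of the residue field. Over sufficiently ramified fields the same happens with good reduction, for instance for the Fermat quartic surface when $p\equiv 3 \pmod 4$. The surjections are given by residues of differential forms modulo $p$, and they respect rational equivalence by a reciprocity law on arithmetic surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth projective variety of dimension $n$ over a field $K$ that is finite over $\Q_p$ (a \emph{$p$-adic field}) or over $\Q_p^{\nr}$ (a \emph{strictly local field}). In the $p$-adic case, Colliot-Th\'el\`ene \cite{CT95} conjectured that the Albanese kernel of $X$ is the direct sum of a finite group and a divisible group; see \cite{RS00,GH21} for results on products of curves. The main general theorem in this direction is due to Saito and Sato \cite{SS10}, and it treats the two kinds of fields alike. If $X$ has a regular projective model whose reduced special fibre has strict normal crossings, then $\CH_0(X)/N$ is finite for every $N$ prime to $p$. In particular, the cycle class map
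\[ \cl_N:\CH_0(X)/N\longrightarrow \HH^{2n}_{\acute et}(X,\mu_N^{\otimes n}) \]
has finite kernel. This kernel can be nonzero, by examples of Parimala and Suresh \cite{PS95} and of Esnault and Wittenberg \cite{EW16}. For related non-injectivity results over $p$-adic fields, see the recent preprint \cite{Sym26}.

These results leave open what happens for $N=p$ over a strictly local field. Here $\CH_0(X)/p$ is already infinite for curves of positive genus. For curves, however, $\cl_p$ is injective, so this infinitude is accounted for by \'etale cohomology. The $p$-primary form of the finiteness problem is therefore the following.
\[ \textup{(F)}\qquad \text{Is the kernel of $\cl_p$ finite when $K$ is strictly local?} \]
For a hypersurface of dimension at least $2$, this asks whether $\CH_0(X)/p$ is finite. We answer (F) in the negative, for every $p$ and in every dimension $n\ge2$. Write $A_0(X)\subseteq \CH_0(X)$ for the subgroup of classes of degree $0$.

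\begin{thm}\label{thm:main}
Let $p$ be a prime, $n\ge 2$, and $d\ge (2p-1)n(pn+2)$. Put
\[ F=x^{(p-1)n}\prod_{i=1}^n\,(x+y_i^p-y_i), \]
let $G\in\Z[x,y_1,\dots,y_n]$ have degree at most $d$, and let $X\subseteq\PP^{n+1}_\Q$ be the hypersurface of degree $d$ with affine equation
\begin{equation}\label{eqn:X}
p^{pn+1}F^{pn+2}+p^{2d}G=1.
\end{equation}
Let $K$ be a henselian discretely valued field of characteristic $0$, with uniformizer $p$ and perfect residue field $k$. Then there is a homomorphism $\rho:\CH_0(X_K)\to k$ that maps $A_0(X_K)$ onto $k$.
\end{thm}

The equations \eqref{eqn:X} are Zariski dense among all equations of degree $d$, so $X$ is smooth for general $G$. These hypersurfaces are very degenerate modulo $p$. Our second theorem shows that good reduction does not restore finiteness once $K$ is allowed to be ramified.

\begin{thm}\label{thm:fermat}
Let $X$ be the Fermat surface $x_0^d+x_1^d+x_2^d+x_3^d=0$. Assume either that $d\ge4$ divides $p+1$, and put $q=p$, or that $(p,d)=(2,5)$, and put $q=4$. Let $K$ be a henselian discretely valued field of characteristic $0$, with perfect residue field $k\supseteq\F_{q^2}$ and absolute ramification index $e_K>2q$. Then there is a homomorphism
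\[ \rho:\CH_0(X_K)\to k^J,\qquad J=\left\lfloor \frac{e_K-1}{2q}\right\rfloor, \]
that maps $A_0(X_K)$ onto $k^J$.
\end{thm}

\begin{cor}\label{cor:strict}
Let $X$ and $K$ be as in Theorem \ref{thm:main} or Theorem \ref{thm:fermat}, with $X$ smooth and $K$ strictly local.
\begin{enumerate}
\item The kernel of $\cl_p$ on $\CH_0(X_K)/p$ is infinite.
\item The Albanese kernel of $X_K$ is not the direct sum of a finite group and a divisible group.
\item If $X$ is a surface, then $\HH^3_{\acute et}(X_K,\mu_p^{\otimes2})\to \HH^3_{\nr}(X_K,\mu_p^{\otimes 2})$ has infinite cokernel.
\end{enumerate}
\end{cor}

There is also a consequence over $p$-adic fields.

\begin{cor}\label{cor:padic}
Fix a smooth $X$ as in Theorem \ref{thm:main} or Theorem \ref{thm:fermat}, and let $K$ vary over the $p$-adic fields allowed in that theorem. Then the target of $\cl_p$ has bounded order, while the $\F_p$-dimension of its kernel grows at least linearly in $[K:\Q_p]$.
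\end{cor}

The homomorphisms $\rho$ are constructed as follows. If $P$ is a closed point of $X_K$, then $\OO_{K(P)}/p$ is a truncated power series ring. A differential form whose pole is small compared with $p$ therefore has a residue at $P$, with values in $k$. We show that a family of locally defined forms gives a homomorphism on $\CH_0$ as soon as any two of them differ by a form that is negligible in the sense of Definition \ref{defn:fraction}. For Theorem \ref{thm:main}, the forms are $pF\,df$, where $f$ is a factor $x$ or $x+y_i^p-y_i$ of $F$ having the smallest absolute value. All these factors define the same Artin--Schreier class modulo $p$, which makes the forms compatible. Equation \eqref{eqn:X} confines their poles to a bounded region, so the rest of the hypersurface plays no role.

Several of the ideas involved have earlier sources. Differential forms modulo $p$ govern wild Brauer classes through Kato's refined Swan conductor \cite{Kat89}, and Bright and Newton \cite{BN23} used them to evaluate such classes at points. Our invariants resemble these evaluations, but they take values in the residue field, and Corollaries \ref{cor:strict} and \ref{cor:padic} show that in general they do not factor through \'etale cohomology. The passage to characteristic $p$ through truncated valuation rings is that of Deligne \cite{Del84}, and the reciprocity law is a truncated form of Parshin's law for surfaces \cite{Par76}.

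Our results do not decide Colliot-Th\'el\`ene's conjecture over $p$-adic fields, where the quotients we construct are finite. They do show that its finite summand cannot be bounded in terms of the order of $\HH^{2n}_{\acute et}(X,\mu_p^{\otimes n})$, and that the finiteness of the residue field is essential at $p$ even for hypersurfaces. None of our examples is rationally connected, and we say nothing about (F) for such varieties.

Section \ref{sec:residue} defines the residues, and Section \ref{sec:reciprocity} proves the reciprocity law. Theorem \ref{thm:main} is proved in Section \ref{sec:hypersurface}. In Section \ref{sec:good} we give a general criterion in the case of good reduction and deduce Theorem \ref{thm:fermat}. The two corollaries are proved in Section \ref{sec:applications}.

\subsection{Notations and Conventions}\label{subsec:notation}

From now on, $K$ is a henselian discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$. Valuations denoted by $v$ are normalized by $v(p)=1$, and those denoted by $\ord$ have value group $\Z$. The ring $\OO_K/p$ is canonically a $k$-algebra. For rings of characteristic $p$, the symbol $\Omega^i$ denotes absolute K\"ahler differentials, and $\mathsf C$ denotes the Cartier operator. To construct a homomorphism on $\CH_0(X_K)$, we may first pull cycles back to the completion of $K$. We therefore assume that $K$ is complete in Sections \ref{sec:residue} and \ref{sec:reciprocity}, and whenever we construct $\rho$.

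\section{Residues in mixed characteristic}\label{sec:residue}

In this section we attach a residue to a differential form with a small pole over a discrete valuation ring of mixed characteristic.

Call a discrete valuation ring $R$ \textbf{admissible} if it dominates $\OO_K$ and its residue field $E$ is finite over $E^p$. Put $m=\ord_R(p)$. A \textbf{lift} of $R$ is a complete discrete valuation ring $A$ containing $k$, together with a surjection of $k$-algebras $A\to R/p$. Its kernel is $\m_A^m$. If $T$ is a uniformizer of $A$, we put
\[ \Omega^1_A(\log)=\Omega^1_A+A\dlog T,\qquad \Omega^2_A(\log)=\textstyle\bigwedge^2\Omega^1_A(\log). \]

\begin{lem}\label{lem:lift}
Every admissible ring has a lift. If $R\subseteq R'$ is a local inclusion of admissible rings with lifts $A$ and $A'$, then $R/p\to R'/p$ lifts to a local homomorphism of $k$-algebras $A\to A'$ with the same ramification index as $R\subseteq R'$. In particular, any two lifts of $R$ are isomorphic.
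\end{lem}

\begin{proof}
Since $k$ is perfect, $E$ is formally smooth over $k$. Hence $R/p$ has a coefficient field containing $k$, and a uniformizer of $R$ gives a surjection $E[[T]]\to R/p$. For the same reason, every lift has the form $A=E[[T]]$, with $T$ mapping to the class of a uniformizer $\varpi$. The map $E\to R'/p$ lifts to $A'$ by formal smoothness and completeness. Now send $T$ to a preimage of $\varpi$ of order $\ord_{R'}(\varpi)$.
\end{proof}

We also need to lift elements $h$ of the fraction field of $R$. Choose a uniformizer $\varpi$ of $R$ and a uniformizer $T$ of $A$ mapping to its class. If $h=\varpi^ju$ with $u\in R^\times$, a \textbf{lift} of $h$ is an element $\tilde h=T^j\tilde u$, where $\tilde u\in A$ maps to the class of $u$. For $h\in R$, this is a preimage of the class of $h$. Two lifts of $h$, possibly formed with different choices of $\varpi$ and $T$, differ by a unit congruent to $1$ modulo $\m_A^{m-1}$. We put $\tilde 0=0$.

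Let $M$ be a field of characteristic $p$ that is finite over $M^p$. Recall the subgroups $B_r\subseteq\Omega^1_M$ (see \cite[Section 0.2]{Ill79}): $B_0=0$, and $B_{r+1}$ consists of the closed forms $\beta$ with $\mathsf C\beta\in B_r$. Thus $B_1=dM$. Put $B_\infty=\bigcup_r B_r$. The group $B_r$ is a vector space over $M^{p^r}$ and is preserved by field extensions. It contains $u^j\,du$ if $p^r\nmid j+1$. If $\beta\in B_r$ and $\varphi\in M^\times$, then
\begin{equation}\label{eqn:cartier}
\mathsf C^r(\beta\wedge\dlog\varphi)=\mathsf C^r\beta\wedge\dlog\varphi=0.
\end{equation}

\begin{defn}\label{defn:fraction}
A \textbf{fraction} over an admissible ring $R$ is a finite formal sum
\[ \theta=\sum_l \frac{a_l\,db_l}{c_l},\qquad a_l,b_l,c_l\in R,\quad v(c_l)<\tfrac12. \]
Replacing $a_l,b_l,c_l$ by preimages in a lift $A$ gives a form $\tilde\theta\in\Omega^1_{\Frac A}$. We call $\theta$ \textbf{negligible} if
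\[ \tilde\theta\in \m_A\Omega^1_A(\log)+B_\infty. \]
\end{defn}

\begin{lem}\label{lem:independent}
The class of $\tilde\theta$ modulo $\m_A\Omega^1_A(\log)$ is independent of the choice of preimages. Consequently, negligibility is independent of all choices.
\end{lem}

\begin{proof}
Consider a term $a\,db/c$ and put $j=\ord(c)<m/2$. We have $d(\m_A^m)\subseteq\m_A^m\Omega^1_A(\log)$. Hence changing the preimage of $a$ or $b$ changes $\tilde\theta$ by an element of $\m_A^{m-j}\Omega^1_A(\log)$. Changing the preimage of $c$ changes it by an element of $\m_A^{m-2j}\Omega_A^1$. The second assertion follows from Lemma \ref{lem:lift}.
\end{proof}

Now let $L/K$ be a finite extension with residue field $k_L$, and let $\theta$ be a fraction over $\OO_L$. A lift of $\OO_L$ is a ring $k_L[[T]]$, and we define
\[ \Res_L(\theta):=\Tr_{k_L/k}\,\res(\tilde\theta)\in k, \]
where $\res$ is the usual residue on $k_L((T))$. This is well defined by Lemmas \ref{lem:lift} and \ref{lem:independent}. It vanishes on negligible fractions, because $\res(\beta)=\res(\mathsf C\beta)^p$.

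\begin{lem}\label{lem:degree}
If $L'/L$ is a finite extension, then $\Res_{L'}(\theta)=[L':L]\Res_L(\theta)$.
\end{lem}

\begin{proof}
Let $e'$ be the ramification index of $L'/L$. By Lemma \ref{lem:lift}, we may compute $\Res_{L'}(\theta)$ by substituting for $T$ a power series of order $e'$ over $k_{L'}$. Such a substitution multiplies residues by $e'$. Indeed, for each form $T^j\dlog T$ this is a universal identity in the coefficients of the series, which can be checked in characteristic $0$. The trace contributes the remaining factor $[k_{L'}:k_L]$.
\end{proof}

\section{The reciprocity law}\label{sec:reciprocity}

The following proposition is what makes residues compatible with rational equivalence.

Let $C$ be a smooth proper connected curve over $K$, and let $\varphi\in K(C)^\times$. Let $\mathcal C$ be a regular proper flat model of $C$ on which the union $D$ of the reduced special fibre and the support of $\operatorname{div}\varphi$ has strict normal crossings. Every proper model of $C$ is dominated by such a model; see \cite{Lip78} and \cite[Section 9.2]{Liu02}. For a closed point $Q\in C$, let $\xi(Q)$ be its specialization in $\mathcal C$.

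\begin{prop}\label{prop:reciprocity}
Suppose given, for every closed point $\xi\in\mathcal C$, a finite sum $\theta_\xi$ of expressions $a\,db/c$ with $a,b,c\in\OO_{\mathcal C,\xi}$. Assume the following.
\begin{enumerate}
\item Each denominator $c$ is invertible in $\OO_{\mathcal C,\xi}[1/p]$, and $v_\Gamma(c)<1/2$ for every component $\Gamma$ of the special fibre passing through $\xi$.
\item If $\xi$ and $\xi'$ lie on the same component $\Gamma$ of the special fibre, then $\theta_\xi-\theta_{\xi'}$ is negligible over $\OO_{\mathcal C,\Gamma}$.
\end{enumerate}
Then
\[ \sum_{Q\in C}\ord_Q(\varphi)\,\Res_{K(Q)}\bigl(\theta_{\xi(Q)}\bigr)=0. \]
\end{prop}

By (1), $p/c^2$ lies in the maximal ideal of $\OO_{\mathcal C,\xi}$. Hence evaluating $\theta_{\xi(Q)}$ at $Q$ does give a fraction over $\OO_{K(Q)}$.

\begin{proof}
We attach an element $r(\xi,\Gamma)\in k$ to every closed point $\xi$ on a component $\Gamma$ of $D$, and we sum these elements in two ways.

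\textbf{Step 1. The sum at a point.} Choose regular parameters $s_1,s_2$ at $\xi$ such that $D\subseteq\{s_1s_2=0\}$ near $\xi$. Since $k(\xi)$ is perfect, there is a surjection
\[ k(\xi)[[S_1,S_2]]\longrightarrow \widehat{\OO}_{\mathcal C,\xi}/p,\qquad S_i\mapsto s_i. \]
The function $\varphi$ and the denominators of $\theta_\xi$ are units times monomials in $s_1,s_2$. We lift them to units times the same monomials in $S_1,S_2$, and we lift the other entries of $\theta_\xi$ arbitrarily. Write
\[ \omega_\xi:=\tilde\theta_\xi\wedge\dlog\tilde\varphi=\Bigl(\sum_{i,j}a_{ij}S_1^iS_2^j\Bigr)\dlog S_1\wedge\dlog S_2. \]
Put $r(\xi,\Gamma)=\Tr_{k(\xi)/k}(a_{00})$ if $\Gamma=\{s_2=0\}$, and $r(\xi,\Gamma)=-\Tr_{k(\xi)/k}(a_{00})$ if $\Gamma=\{s_1=0\}$. This definition is unchanged when $s_1$ and $s_2$ are interchanged. If $\{s_i=0\}$ is not a branch of $D$, then $\omega_\xi$ has no pole along $S_i=0$, so $a_{00}=0$. In all cases,
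\begin{equation}\label{eqn:point}
\sum_{\Gamma\ni\xi}r(\xi,\Gamma)=0.
\end{equation}

\textbf{Step 2. Horizontal components.} Let $\Gamma=\{s_2=0\}$ be the closure of a point $Q$, and let $\xi=\xi(Q)$. Write $\tilde\varphi=S_2^{\kappa}\psi$ with $\kappa=\ord_Q(\varphi)$. Neither $\tilde\theta_\xi$ nor $\dlog\psi$ has a pole along $S_2=0$. Hence $a_{00}=\kappa\res(\tilde\theta_\xi|_{S_2=0})$. Since $k(\xi)[[S_1]]$ is a lift of $\OO_{K(Q)}=\widehat\OO_{\mathcal C,\xi}/s_2$, we obtain
\begin{equation}\label{eqn:horizontal}
r(\xi,\Gamma)=\ord_Q(\varphi)\Res_{K(Q)}(\theta_\xi).
\end{equation}

\textbf{Step 3. Vertical components: a single form.} Let $\Gamma$ be a component of the special fibre, of multiplicity $m$. Choose a lift $A=k(\Gamma)[[T]]$ of $\OO_{\mathcal C,\Gamma}$ and a closed point $\xi_0\in\Gamma$. Using lifts to $A$, form
\[ \omega:=\tilde\theta_{\xi_0}\wedge\dlog\tilde\varphi\in\Omega^2_{\Frac A}. \]
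Let $\xi\in\Gamma$ be any closed point, with $\Gamma=\{s_2=0\}$ near $\xi$. The surjection of Step 1 makes $A_\xi:=k(\xi)((S_1))[[S_2]]$ a lift of the localization of $\widehat\OO_{\mathcal C,\xi}$ at $(s_2)$. Lemma \ref{lem:lift} gives a map $A\to A_\xi$ that sends $T$ to a uniformizer and induces the completion map $k(\Gamma)\to k(\xi)((S_1))$ on residue fields.

We claim that $\omega_\xi$ and the image of $\omega$ have the same coefficient $a_{00}$. By (2) and Lemma \ref{lem:independent}, their first factors differ by an element of $\m_{A_\xi}\Omega^1_{A_\xi}(\log)+B_\infty$. The first summand does not affect $a_{00}$. Neither does the second, by \eqref{eqn:cartier} and the formula
\begin{equation}\label{eqn:cartier2}
\mathsf C\Bigl(\sum a_{ij}S_1^iS_2^j\,\dlog S_1\wedge\dlog S_2\Bigr)=\sum a_{pi,pj}^{1/p}S_1^iS_2^j\,\dlog S_1\wedge\dlog S_2.
\end{equation}
The two lifts of $\varphi$ differ by a unit $u\equiv1\pmod{S_2^{m-1}}$, which contributes terms $(a\,db/c)\wedge\dlog u$. If $m\ge2$, these lie in $\m_{A_\xi}\Omega^2_{A_\xi}(\log)$, because $\ord(c)<m/2\le m-1$. If $m=1$, then $c$ is a unit, and they lie in $\Omega^2_{A_\xi}=\m_{A_\xi}\Omega^2_{A_\xi}(\log)$. This proves the claim.

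\textbf{Step 4. Vertical components: the residue theorem.} The Cartier operator maps $T^{-j}\Omega^2_A(\log)$ into $T^{-\lfloor j/p\rfloor}\Omega^2_A(\log)$. Hence, for $\nu$ large, $\mathsf C^\nu\omega=\gamma\wedge\dlog T$ with $\gamma\in\Omega^1_A$. Let $\bar\gamma\in\Omega^1_{k(\Gamma)}$ be the reduction of $\gamma$; it does not depend on the uniformizer. The Cartier operator commutes with $A\to A_\xi$, so Step 3 and \eqref{eqn:cartier2} give
\[ r(\xi,\Gamma)=\bigl(\Tr_{k(\xi)/k}\res_\xi\bar\gamma\bigr)^{p^\nu} \]
for every $\xi\in\Gamma$. Thus almost all $r(\xi,\Gamma)$ vanish, and $\sum_{\xi\in\Gamma}r(\xi,\Gamma)=0$ by the residue theorem on $\Gamma$.

By \eqref{eqn:point}, the sum of all the $r(\xi,\Gamma)$ is zero. The vertical components contribute nothing, so the proposition follows from \eqref{eqn:horizontal}.
\end{proof}

\section{Hypersurfaces over unramified fields}\label{sec:hypersurface}

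Here we prove Theorem \ref{thm:main}. Put
\[ w=pn\ge4,\qquad e=w+2,\qquad y_0=0,\qquad f_i=x+y_i^p-y_i\quad(0\le i\le n),\qquad t=pF. \]
Then $F=f_0^{w-n}f_1\cdots f_n$ is a product of $w$ factors, and \eqref{eqn:X} reads $t^e/p+p^{2d}G=1$.

Let $R$ be an admissible ring. We call a point of the affine part of $X$ with values in $\Frac R$ \textbf{central} if $-1\le v(f_j)\le0$ for all $j$. At such a point, put $\mu=\max_jv(f_j)$, and call an index $i$ \textbf{minimal} if $v(f_i)=\mu$. For a minimal index $i$, put $g_i=1/f_i$ and
\[ \theta_i:=\frac{-t\,dg_i}{g_i^2}. \]
This is the form $t\,df_i$, written with entries in $R$.

\begin{lem}\label{lem:central}
At a central point, the following hold.
\begin{enumerate}
\item $v(t)=1/e$, and $v(f_j)>-1$ for all $j$. If $i$ is minimal, then $\theta_i$ is a fraction over $R$.
\item If $i$ is minimal and $\mu=0$, then $\theta_i$ is negligible.
\item If $i$ and $j$ are minimal, then $\theta_i-\theta_j$ is negligible.
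\end{enumerate}
\end{lem}

\begin{proof}
(1) All coordinates have valuation at least $-1$, so $v(p^{2d}G)\ge d$. The equation gives $v(t)=1/e$, that is, $v(F)=-(w+1)/e$. Every factor of $F$ has valuation at most $0$. Therefore
\begin{equation}\label{eqn:bounds}
v(f_j)\ge-\frac{w+1}{e}>-1,\qquad 0\ge\mu\ge-\frac{w+1}{ew}>-\frac14.
\end{equation}
In particular, $t,g_i\in R$ and $v(g_i^2)<1/2$.

(2) Here $g_i$ is a unit and $v(t)>0$, so $\tilde\theta_i\in\m_A\Omega^1_A$.

(3) Put $z=y_i-y_j$. Then
\begin{equation}\label{eqn:AS}
f_i-f_j=z^p-z+\varepsilon,
\end{equation}
where $\varepsilon$ is $p$ times an integral form of degree $p$ in $y_i,y_j$. Since $y_l^p-y_l=f_l-f_0$, the bounds \eqref{eqn:bounds} give $p\,v(y_l)>-1$ for all $l$. Hence $v(\varepsilon)>0$. It follows that $v(z^p-z)\ge\mu$, and so $v(z)\ge\mu/p$.

Choose lifts of $f_i,f_j,z,\varepsilon,t$ using the same uniformizers $\varpi$ and $T$, and put $\kappa=\ord(g_i)<m/4$. After multiplication by $\varpi^\kappa$, every term of \eqref{eqn:AS} lies in $R$. Reducing modulo $p$, we find
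\[ T^\kappa\bigl(\tilde f_i-\tilde f_j-\tilde z^p+\tilde z-\tilde\varepsilon\bigr)\in\m_A^m, \]
and hence $\tilde f_i-\tilde f_j-\tilde z^p+\tilde z\in A$. The ring $A$ has characteristic $p$, so
\[ \tilde\theta_i-\tilde\theta_j=\tilde t\,d(\tilde f_i-\tilde f_j)\in-\tilde t\,d\tilde z+\tilde t\,\Omega^1_A. \]
If $z\ne0$, then $\tilde t\,d\tilde z=\tilde t\tilde z\dlog\tilde z$, and
\[ v(tz)\ge\frac1e-\frac{w+1}{pew}>0. \]
Thus $\tilde\theta_i-\tilde\theta_j\in\m_A\Omega^1_A(\log)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a finite extension $L/K$ and $P\in X(L)$, put
\[ \rho_L(P)=\begin{cases}\Res_L(\theta_i)&\text{if $P$ is central and $i$ is minimal,}\\ 0&\text{if $P$ is not central.}\end{cases} \]
This is well defined by Lemma \ref{lem:central}. Define $\rho$ on $0$-cycles by $\rho(P)=\rho_{K(P)}(P)$. By Lemma \ref{lem:degree}, the value of $\rho$ on the pushforward of an $L$-point $P$ is $\rho_L(P)$.

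\textbf{Step 1. Rational equivalence.} Let $C\to X_K$ be a morphism from a smooth proper connected curve, and let $\varphi\in K(C)^\times$. We must show that
\begin{equation}\label{eqn:goal}
\sum_Q\ord_Q(\varphi)\,\rho_{K(Q)}(Q)=0.
\end{equation}
We may assume that $C$ does not map into the hyperplane at infinity and that no $f_j$ vanishes identically on $C$, since otherwise there are no central points. Choose $\mathcal C$ as in Section \ref{sec:reciprocity} such that all the functions $f_j$, $pf_j$ and $f_i/f_j$ extend to morphisms $\mathcal C\to\PP^1$. A closed point $\xi\in\mathcal C$ is then of one of two types.
\begin{enumerate}
\item[(a)] For all $j$, both $1/f_j$ and $pf_j$ lie in $\OO_{\mathcal C,\xi}$. In this case choose $i$ with $f_i/f_j\in\OO_{\mathcal C,\xi}$ for all $j$, and put $\theta_\xi=\theta_i$.
\item[(b)] For some $j$, either $f_j$ or $1/(pf_j)$ lies in the maximal ideal of $\OO_{\mathcal C,\xi}$. In this case put $\theta_\xi=0$.
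\end{enumerate}
Call a component $\Gamma$ of the special fibre central if the generic point of $C$ is central for $R=\OO_{\mathcal C,\Gamma}$.

In case (a), every component $\Gamma\ni\xi$ and every point $Q$ specializing to $\xi$ is central, with $i$ minimal. The $f_j$ and $t$ are units of $\OO_{\mathcal C,\xi}[1/p]$, and $v_\Gamma(t)>0$ for all $\Gamma\ni\xi$, so $t\in\OO_{\mathcal C,\xi}$. Together with Lemma \ref{lem:central} (1), this gives condition (1) of Proposition \ref{prop:reciprocity}. In case (b), no point specializing to $\xi$ is central. Thus $\rho_{K(Q)}(Q)=\Res_{K(Q)}(\theta_{\xi(Q)})$ for every $Q$.

It remains to check condition (2) on a component $\Gamma$. If $\Gamma$ is not central, all its points have type (b), and there is nothing to prove. Suppose that $\Gamma$ is central. For two points of type (a), apply Lemma \ref{lem:central} (3). If $\Gamma$ contains a point of type (b), then $v_\Gamma(f_j)\ge0$ or $v_\Gamma(f_j)\le-1$ for some $j$. The second alternative is excluded by Lemma \ref{lem:central} (1). Hence $\mu=0$ at $\Gamma$, and all $\theta_\xi$ with $\xi\in\Gamma$ are negligible by Lemma \ref{lem:central} (2). Proposition \ref{prop:reciprocity} now gives \eqref{eqn:goal}.

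\textbf{Step 2. Points with prescribed residue when $G=0$.} Let $\beta\in k$, choose $b\in\OO_K$ lifting $\beta$, and put
\[ h(s)=1+b^ps-bs^{w+1-n}. \]
Note that $w+1-n\ge3$. Since $p\nmid w+1$, the root $h^{1/(w+1)}$ exists in $1+s\,\OO_K[[s]]$. By Weierstrass preparation, the equation
\[ s^{ew}=p\,h(s)^{e/(w+1)} \]
is equivalent, for $v(s)>0$, to an Eisenstein equation of degree $ew$ over the completion of $K$. A root $s$ is algebraic over $K$, as one sees by raising the equation to the power $w+1$. Since $K$ is henselian of characteristic $0$, the field $L=K(s)$ is totally ramified of degree $ew$ over $K$, with uniformizer $s$. Consider the point
\[ x=s^{-(w+1)},\qquad y_1=bs^{-n},\qquad y_2=\dots=y_n=0. \]
Here $f_1=x\,h(s)$, and $f_j=x$ for $j\ne1$. Therefore
\[ t=p\,s^{-w(w+1)}h(s)=s^w\,h(s)^{-1/(w+1)},\qquad t^e=p. \]
So the point satisfies \eqref{eqn:X} with $G=0$. It is central, and every index is minimal. Use the lift $k[[T]]\to\OO_L/p$ with $T\mapsto s$. Then
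\[ \tilde\theta_0=\tilde t\,d\bigl(T^{-(w+1)}\bigr)=-(w+1)\,T^{-1}\Bigl(1-\frac{\beta^p}{w+1}\,T+\cdots\Bigr)\dlog T, \]
so $\Res_L(\theta_0)=\beta^p$.

\textbf{Step 3. Arbitrary $G$.} Keep all coordinates of this point except $y_2$, which we treat as an unknown. Equation \eqref{eqn:X} becomes
\[ \Phi(y_2):=\Bigl(1+\frac{y_2^p-y_2}{x}\Bigr)^e-1+p^{2d}G=0. \]
As a polynomial in $y_2$, the term $p^{2d}G$ has coefficients of valuation at least $d\ge6e$. Hence $\Phi\in\OO_L[y_2]$, and
\[ v(\Phi(0))\ge d,\qquad v(\Phi'(0))=v(e/x)<v(e)+1. \]
By Hensel's lemma, $\Phi$ has a root in $p\,\OO_L$. This gives a point $P_\beta\in X(L)$. Compared with Step 2, the valuations of the $f_j$, the element $g_0$, and the class of $t$ modulo $p$ are unchanged. Therefore $\rho_L(P_\beta)=\beta^p$.

The pushforward $z_\beta$ of $P_\beta$ is a $0$-cycle of degree $ew$ on $X_K$. Thus $z_\beta-z_0\in A_0(X_K)$, and $\rho(z_\beta-z_0)=\beta^p$. Since $k$ is perfect, $\rho$ maps $A_0(X_K)$ onto $k$.
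\end{proof}

\begin{rmk}
Theorem \ref{thm:main} applies to $K=W(k)[1/p]$ for every algebraically closed field $k$ of characteristic $p$. So for one fixed hypersurface over $\Q$, the cardinality of $\CH_0(X_K)/p$ is unbounded as $k$ grows.
\end{rmk}

\section{Good reduction}\label{sec:good}

We now turn to varieties with good reduction. In this case, compatible families of fractions come from global sections of $\Omega^1/B_r$ on the special fibre.

On a smooth variety $Y$ over $k$, the subsheaves $B_r\subseteq\Omega^1_Y$ are defined by the same recursion as in Section \ref{sec:residue}. A regular form is a section of $B_r$ as soon as this holds at the generic point. The Cartier operator is compatible with pullback, so sections of $B_r$ pull back to elements of $B_r$.

\begin{prop}\label{prop:good}
Let $\mathcal X$ be a smooth projective $\OO_K$-scheme with special fibre $Y$, and suppose that $\mathcal X\otimes\OO_K/p\simeq Y\otimes_k\OO_K/p$. Let $q=p^r\ge3$, and let $\theta\in \HH^0(Y,\Omega^1_Y/B_r)$ be a section such that the $2$-form $d\theta$ is nonzero at some point of $Y(k)$. Put $J=\lfloor(e_K-1)/2q\rfloor$. Then there is a homomorphism $\CH_0(\mathcal X_K)\to k^J$ that maps $A_0(\mathcal X_K)$ onto $k^J$.
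\end{prop}

\begin{proof}
Let $\pi$ be a uniformizer of $K$, and let $1\le j\le J$, so that $v(\pi^{qj})<1/2$. Near any point of $Y$, represent $\theta$ by a form $\sum a\,db$. Regard $a$ and $b$ as functions on $\mathcal X\otimes\OO_K/p$, and extend them locally to $\mathcal X$. For an admissible ring $R$ and a point of $\mathcal X(R)$, this gives a fraction $\sum a\,db/\pi^{qj}$ over $R$.

This fraction is independent of the choices, up to negligible fractions. Indeed, since $Y$ is smooth, the induced map $\Spec R/p\to Y$ extends to $\Spec A$. We may take the pullbacks of $a$ and $b$ as their preimages in $A$, and $\tilde\pi^{qj}$ as the preimage of $\pi^{qj}$. Two local representatives of $\theta$ differ by a section of $B_r$, and $B_r$ is stable under multiplication by $q$th powers.

Taking $\Res_{K(P)}$ at each closed point $P$ therefore defines a homomorphism $\rho_j$ on $0$-cycles. Given a curve $C\to\mathcal X_K$ and $\varphi\in K(C)^\times$, choose $\mathcal C$ as in Section \ref{sec:reciprocity} so that it maps to $\mathcal X$. Define $\theta_\xi$ by a representative of $\theta$ at the image of $\xi$. Both conditions of Proposition \ref{prop:reciprocity} hold. By that proposition and Lemma \ref{lem:degree}, $\rho_j$ factors through $\CH_0(\mathcal X_K)$.

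For surjectivity, choose formal coordinates $u_1,u_2,\dots$ at a point of $Y(k)$ such that the coefficient $\lambda$ of $du_1\wedge du_2$ in $d\theta$ at that point is nonzero. Let $a_1du_1+a_2du_2$ be the restriction of a representative of $\theta$ to the $(u_1,u_2)$-plane. For $\beta=(\beta_1,\dots,\beta_J)\in k^J$, consider the arc
\[ u_1=\sum_{l=1}^J\beta_lT^{ql-1},\qquad u_2=T \]
in this plane. Through $T\mapsto\pi$, it defines a point of $\mathcal X(\OO_K/p)$, which lifts by smoothness to a point $P_\beta\in\mathcal X(\OO_K)$. Then $\rho_j(P_\beta)$ is the coefficient of $T^{qj-1}$ in
\[ a_1(u_1,T)\,\frac{du_1}{dT}+a_2(u_1,T). \]
Since $q\ge3$, the series $u_1$ is divisible by $T^2$, and $\beta_l$ does not contribute for $l>j$. The contribution of $\beta_j$ is
\[ \Bigl((qj-1)\frac{\partial a_1}{\partial u_2}(0)+\frac{\partial a_2}{\partial u_1}(0)\Bigr)\beta_j=\lambda\beta_j. \]
So $\rho_j(P_\beta)-\lambda\beta_j$ depends only on $\beta_1,\dots,\beta_{j-1}$. Hence $\beta\mapsto(\rho_j(P_\beta-P_0))_j$ is a bijection of $k^J$.
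\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fermat}]
Since $p\nmid d$, the Fermat equation defines a smooth model whose reduction modulo $p$ comes from $\F_p$. Let $Y_d$ denote the Fermat surface of degree $d$ over $k$. By Proposition \ref{prop:good}, it is enough to construct a suitable section of $\Omega^1/B_r$ on $Y_d$, where $q=p^r$. Write $q+1=d\ell$. Since $d\ge4$, we have $3\ell\le q$. We first work on $Y_{q+1}$ and then descend.

\textbf{Step 1. Local primitives.} Put $x=x_1/x_0$, $y=x_2/x_0$, $z=x_3/x_0$, and $E=k(Y_{q+1})^q$. The equation of $Y_{q+1}$ says that $(x,y,z)$ lies on the affine plane
\[ \Pi:\quad 1+x^q\,\mathsf x+y^q\,\mathsf y+z^q\,\mathsf z=0 \]
over $E$, with coordinates $\mathsf x,\mathsf y,\mathsf z$. Substituting $(x,y,z)$ maps polynomial forms on $\Pi$ to rational forms on $Y_{q+1}$, and it commutes with exterior differentiation. The form
\[ \omega=(\mathsf{xyz})^{\ell-1}\,\frac{d\mathsf x\wedge d\mathsf y}{z^q} \]
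on $\Pi$ is invariant under cyclic permutation of the three letters. Eliminate $\mathsf z$ to write $\omega=H(\mathsf x,\mathsf y)\,d\mathsf x\wedge d\mathsf y$, with $\deg H\le3\ell-3\le q-3$, and put
\[ \theta_3=\Bigl(\int_0^{\mathsf x}H\,d\mathsf x\Bigr)d\mathsf y. \]
The integral makes sense, because $\deg H\le p-3$ if $q=p$, and $H$ is constant if $q=4$. Define $\theta_1$ and $\theta_2$ by cyclic permutation. Then $d\theta_i=\omega$ for $i=1,2,3$.

On $Y_{q+1}$, the form $\theta_3$ is a linear combination of forms $c^q\,x^iy^j\,dy/z^q$, where $i+j\le q-2$ and $c$ is a monomial in $1/z$, $x/z$, $y/z$. Since $x^iy^j\,dy$ has a pole of order at most $q$ along $x_0=0$, the form $\theta_3$ is regular on $\{x_3\ne0\}$. Likewise, $\theta_i$ is regular on $\{x_i\ne0\}$. These three open sets cover $Y_{q+1}$.

\textbf{Step 2. Gluing.} Each difference $\theta_i-\theta_j$ is a closed polynomial form on $\Pi$ with coefficients of degree at most $3\ell-2$. If $q=p$, this degree is at most $p-2$, so the form is exact by Euler's formula. If $q=4$, the form is an $E$-linear combination of $dx$, $dy$, $d(xy)$, $x\,dx$ and $y\,dy$, so it lies in $B_2$. In both cases the $\theta_i$ glue to a section of $\Omega^1/B_r$ on $Y_{q+1}$.

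\textbf{Step 3. Descent.} Raising the coordinates to the power $\ell$ identifies $Y_d$ with the quotient of $Y_{q+1}$ by $\mu_\ell^3$. The construction in Step 1 is equivariant and $\omega$ is invariant, so the $\theta_i$ are invariant. The quotient is smooth and $p\nmid\ell$, so they descend to regular forms on the corresponding open subsets of $Y_d$. If $\ell>1$, then $q=p$, and averaging a primitive shows that the differences $\theta_i-\theta_j$ are still exact on $Y_d$.

We obtain $\theta\in \HH^0(Y_d,\Omega^1/B_r)$. In the affine coordinates $x',y',z'$ of $Y_d$, we have $d\theta=\ell^{-2}\,dx'\wedge dy'/z'^{\,d-1}$, which vanishes nowhere on the affine part. Finally, the affine part of $Y_{q+1}$ has an $\F_{q^2}$-point, because $-1$ is a norm from $\F_{q^2}$ to $\F_q$. The same is therefore true of $Y_d$, and Proposition \ref{prop:good} applies.
\end{proof}

\section{Applications}\label{sec:applications}

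It remains to compare $\rho$ with the cycle class map. Let $X$ be a smooth hypersurface of dimension $n\ge2$. It is geometrically simply connected. Hence its Albanese variety is trivial, and $\HH^{2n-1}_{\acute et}(X_{\overline K},\Z/p)=0$ by Poincar\'e duality. Note also that $\rho$ factors through $\CH_0(X_K)/p$.

\begin{proof}[Proof of Corollary \ref{cor:strict}]
(1) The field $K$ has cohomological dimension $1$. The Hochschild--Serre spectral sequence therefore gives $\HH^{2n}_{\acute et}(X_K,\mu_p^{\otimes n})=\Z/p$, and $\cl_p$ is the degree modulo $p$. Its kernel contains the image of $A_0(X_K)$, which surjects onto the infinite group $k=\overline{\F}_p$.

(2) The Albanese kernel is $A_0(X_K)$, and $A_0(X_K)/p$ is infinite.

(3) This follows from (1) and the exact sequence of Bloch and Ogus \cite{BO74},
\[ \HH^3_{\acute et}(X_K,\mu_p^{\otimes2})\to \HH^3_{\nr}(X_K,\mu_p^{\otimes2})\to\CH^2(X_K)/p\xrightarrow{\cl_p}\HH^4_{\acute et}(X_K,\mu_p^{\otimes2}). \qedhere \]
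\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:padic}]
Put $M=\HH^{2n-2}_{\acute et}(X_{\overline K},\mu_p^{\otimes n})$. By local Tate duality, $\HH^2(K,M)$ has order at most $|M|$. The Hochschild--Serre spectral sequence then bounds the order of $\HH^{2n}_{\acute et}(X_K,\mu_p^{\otimes n})$ by $p\,|M|$, independently of $K$.

On the other hand, the $\F_p$-dimension of $\CH_0(X_K)/p$ is at least $[k:\F_p]=[K:\Q_p]$ in the situation of Theorem \ref{thm:main}. In the situation of Theorem \ref{thm:fermat}, it is at least $J\,[k:\F_p]\ge[K:\Q_p]/4q$, because $e_K\le2q(J+1)\le4qJ$.
\end{proof}

\end{document}
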